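\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\baselinestretch}{1.2}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\down}{\mathsf{down}}

\begin{document}

\title[Regular Graphs with Large Geometric Thickness]{A Short Proof that Bounded-Degree Graphs\\ have Unbounded Geometric Thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bar\'at, Matou\v{s}ek and Wood [\emph{Electron.\ J.\ Combin.}\ 13:R3, 2006] showed that for $\Delta\geq9$ and large $n$, some $\Delta$-regular $n$-vertex graph has geometric thickness at least $c\sqrt{\Delta}\,n^{1/2-4/\Delta-\epsilon}$. Their proof draws on enumeration theorems for order types, crossing-free graphs and regular graphs. We give a short, self-contained proof that uses none of the three. It describes a drawing by the positions of its vertices relative to a small fraction of its edges. The argument also improves $4/\Delta$ to $2/\Delta$, so geometric thickness is unbounded already for $\Delta=5$. This degree is best possible.
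\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

In a \emph{geometric drawing} of a finite simple graph, the vertices are distinct points of the plane, and each edge is a straight segment containing no vertex other than its two ends. Edges \emph{cross} if they share a point that is not a vertex. The \emph{geometric thickness} of a graph is the least $t$ for which the graph has a geometric drawing and an edge colouring with $t$ colours in which edges of the same colour never cross.

Duncan, Eppstein and Kobourov \cite{DEK} showed that two colours suffice when the maximum degree is at most four. Eppstein \cite{Eppstein} raised the question of whether every bound on the degree gives a bound on the geometric thickness. Bar\'at, Matou\v{s}ek and Wood \cite{BMW} showed that it does not. Their main theorem states that for $\Delta\geq9$ and $\epsilon>0$, if $n>n(\epsilon)$ and $n$ is at least a constant times $\Delta$ (with $\Delta n$ even, as it must be), then some $\Delta$-regular $n$-vertex graph has geometric thickness at least $c\sqrt{\Delta}\,n^{1/2-4/\Delta-\epsilon}$. The purpose of this paper is to give a simpler proof, which yields the following stronger statement. Logarithms are to base $2$.

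\begin{theorem}
\label{thm:Main}
There is an absolute constant $c>0$ such that for all $\Delta\geq5$ and $n\geq5\Delta$ with $\Delta n$ even, some $\Delta$-regular $n$-vertex graph has geometric thickness at least
$$\frac{c\sqrt{\Delta}\,n^{1/2-2/\Delta}}{(\log n)^{3/2}}.$$
\end{theorem}

Since $(\log n)^{3/2}\leq n^\epsilon$ for $n>n(\epsilon)$, this contains the theorem of \cite{BMW}, uniformly in $\Delta$. It also covers the degrees $5\leq\Delta\leq8$, which were left open in \cite{BMW} and for which we know of no earlier solution. By \cite{DEK}, the geometric thickness is bounded for all smaller degrees. Malitz \cite{Malitz} proved that $O(\sqrt{\Delta n})$ colours always suffice, even with the vertices in convex position, so for $\Delta\geq\log n$ the theorem is tight up to the logarithmic factor.

We keep the overall plan of \cite{BMW}, which is to show that the graphs of small geometric thickness are too few to include every regular graph. In \cite{BMW} the count rests on three substantial results:
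\begin{itemize}
\item the bound $n^{4n+o(n)}$ on the number of order types \cite{Alon}, which comes from the Milnor--Thom theorem;
\item the exponential bound on the number of crossing-free graphs on a point set \cite{ACNS,SS};
\item the asymptotic enumeration of regular graphs \cite{BC,McKay}.
\end{itemize}
These are combined by optimising a product of binomial coefficients over the sizes of the colour classes.

The new point here is that neither the order type nor the number of crossing-free graphs is needed. We cut the colour classes into small blocks and select two edges from each full block. The vertex set of a block can then be recovered by looking straight up or down from each vertex to a selected edge (Lemma~\ref{lem:Locate}). All colours are counted at once, so there is nothing to optimise. Regular graphs are supplied by an explicit construction. We do need a bound on sign patterns of quadratic polynomials, and we prove it directly, by minimising a function and counting monomials.

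Several ingredients are borrowed. Counting arguments that reach degree five were given for the number of edge slopes in \cite{BMW} and by Pach and P\'alv\"olgyi \cite{PP}. Our grouping of edges by vertical lines is that of an interval tree \cite{BCKO}. Sharir and Welzl \cite{SW} counted crossing-free matchings across a line, and locating points relative to a sample of segments is a familiar device in computational geometry \cite{CS}. The sources of our two tools are given in Section~\ref{sec:Tools}, where both are proved. Section~\ref{sec:Proof} contains the proof of Theorem~\ref{thm:Main}.

\section{Tools}
\label{sec:Tools}

We use the standard estimate that, for integers $1\leq b\leq a$, an $a$-element set has at most $(\e a/b)^b$ subsets of size at most $b$.

A \emph{strict sign pattern} of polynomials $P_1,P_2,\dots$ on $\R^d$ is a vector $\sigma$ with entries $\pm1$ such that some $z\in\R^d$ satisfies $\sigma_iP_i(z)>0$ for all $i$. The first lemma is a special case of a theorem of Warren \cite{Warren}, with a weaker constant. Our proof combines the quadratic penalty method of optimisation with two known devices: generic thresholds, as in \cite{Warren,PR}, and the addition of high powers of the variables to control critical points, as in \cite{HJ}.

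\begin{lemma}
\label{lem:Signs}
Let $N\geq d\geq1$. A list of at most $N$ polynomials $P_i$ in $d$ variables, each with integer coefficients and degree at most $2$, has at most $(10\e N/d)^d$ strict sign patterns.
\end{lemma}

\begin{proof}
For each strict sign pattern $\sigma$, fix a point $p^\sigma$ realising it. Choose positive numbers $\eta_i$, algebraically independent over $\Q$, so small that $\eta_i\leq\sigma_iP_i(p^\sigma)$ for all $i$ and $\sigma$. For $\delta>0$, the function
$$F(z)=\sum_i\max\{0,\,\eta_i-\sigma_iP_i(z)\}^2+\delta\sum_{j=1}^dz_j^6$$
is continuously differentiable and tends to infinity with $\|z\|$. Let $q=q(\sigma,\delta)$ minimise $F$, and put $I=\{i:\sigma_iP_i(q)<\eta_i\}$.

We have $F(q)\leq F(p^\sigma)=\delta\sum_j(p_j^\sigma)^6$. So as $\delta\to0$, the point $q$ stays bounded and the first sum in $F(q)$ tends to $0$. Hence $q$ has sign pattern $\sigma$ for all small $\delta$. Also $|I|\leq d$ for all small $\delta$. Otherwise, along a sequence $\delta\to0$ on which $I$ is constant and $q$ converges, we obtain a limit $z$ with $\sigma_iP_i(z)=\eta_i$ for $d+1$ indices $i$. This is impossible, as $\Q(z_1,\dots,z_d)$ has transcendence degree at most $d$.

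Fix one $\delta$ that is small enough for every $\sigma$. The points $q(\sigma,\delta)$ are distinct, so it suffices to count them. Since $\nabla F(q)=0$, the point $q$ solves the system
$$3\delta z_j^5=\sum_{i\in I}\bigl(\sigma_i\eta_i-P_i(z)\bigr)\frac{\partial P_i}{\partial z_j}(z)\qquad(1\leq j\leq d).$$
This system depends only on the set $\{(i,\sigma_i):i\in I\}$, for which there are at most $(2\e N/d)^d$ possibilities. The right-hand sides have degree at most $3$. So by repeatedly substituting for $z_j^5$, which lowers the degree, we see that every polynomial agrees on the solution set with a linear combination of the $5^d$ monomials whose exponents are all at most $4$. Every function on a finite set of points is the restriction of a polynomial, so each system has at most $5^d$ solutions.
\end{proof}

The regular graphs that we need are the lifts of a complete graph; see \cite{AL}.

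\begin{lemma}
\label{lem:Regular}
If $n=(\Delta+1)h$ for positive integers $\Delta$ and $h$, then there are at least $(h/\e)^{\Delta n/2}$ labelled $\Delta$-regular graphs on $n$ vertices.
\end{lemma}

\begin{proof}
Fix a partition of the vertices into $\Delta+1$ sets of size $h$, and put a perfect matching between every two sets. This gives $(h!)^{\Delta(\Delta+1)/2}$ different graphs, and $h!\geq(h/\e)^h$.
\end{proof}

\section{Geometric Thickness: Proof of Theorem~\ref{thm:Main}}
\label{sec:Proof}

Consider a geometric drawing with $n\geq5$ vertices, coloured so that edges of the same colour do not cross. After a small perturbation, no three vertices are collinear and no two have the same $x$-coordinate. Put $k=\lceil\log n\rceil\geq3$.

The \emph{address} of a vertex is the number of vertices to its left, written as a string of $k$ binary digits. The \emph{prefix} of an edge is the longest common prefix of the addresses of its ends. A \emph{bundle} consists of all edges with a given colour and a given prefix $w$. Vertices with addresses beginning $w0$ lie to the left of those with addresses beginning $w1$, so a single vertical line separates the two ends of every edge in the bundle.

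Order the edges of each bundle from top to bottom along its line, and cut this sequence into consecutive \emph{blocks}: zero or more \emph{full} blocks of exactly $k$ edges, followed by one \emph{remainder} block of fewer than $k$ edges, possibly empty. Write $V(B)$ for the set of ends of the edges in a block $B$. In each full block $B$, select an edge at the leftmost vertex of $V(B)$ and an edge at the rightmost vertex of $V(B)$. These two edges, which may coincide, are the \emph{guides} of $B$.

An edge \emph{passes above} a vertex $v$ if it meets the vertical line through $v$ strictly above $v$; \emph{passing below} is defined likewise. For a bundle $\beta$, let
\begin{align*}
\up(v,\beta)&=\text{the last block of $\beta$ with a guide passing above $v$},\\
\down(v,\beta)&=\text{the first block of $\beta$ with a guide passing below $v$}.
\end{align*}
In either case, if there is no such block, take the remainder block of $\beta$.

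\begin{lemma}
\label{lem:Locate}
Let $B$ be a block of a bundle $\beta$. If $v\in V(B)$ is not an end of a guide of $B$, then $B=\up(v,\beta)$ or $B=\down(v,\beta)$.
\end{lemma}

\begin{proof}
Some edge of $B$ runs from $v$ to the line of $\beta$, and no edge of $\beta$ crosses it. So no edge of an earlier block passes below $v$, and no edge of a later block passes above $v$. If $B$ is the remainder, then no guide in $\beta$ passes below $v$, and $B=\down(v,\beta)$. If $B$ is full, then by the choice of its guides, one of them passes above or below $v$. Accordingly, $B=\up(v,\beta)$ or $B=\down(v,\beta)$.
\end{proof}

\begin{lemma}
\label{lem:Count}
There is an absolute constant $C$ such that for all integers $m\geq n\geq5$ and $t\geq1$, at most
$$n^{2n}\left(\frac{Ct^2n^2\log^3n}{m^2}\right)^m$$
labelled graphs with $n$ vertices and $m$ edges have geometric thickness at most $t$.
\end{lemma}

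\begin{proof}
We may assume that $t\leq n$, since every graph is a union of $n$ stars, and that $m\leq3tn\leq ktn$, since otherwise Euler's formula leaves no graphs to count. For each graph, fix a drawing with $t$ colours and guides as above. We describe the graph in four steps, bounding the number of outcomes of each step given the earlier ones.

\smallskip
\emph{Step 1: the guides.} List the full blocks, keeping those of each bundle in order, and record only the colour and the two guides of each. There are at most $m/k$ entries, each with fewer than $n^5$ possible values. Padding with blanks shows that there are at most $n^{5m/k}\leq32^m$ lists.

\smallskip
\emph{Step 2: the signs.} Let $(x_v,y_v)$ be the position of vertex $v$. Record the sign of $x_u-x_v$ for each pair of distinct vertices, and the sign of
$$(x_b-x_a)(y_v-y_a)-(y_b-y_a)(x_v-x_a)$$
for each guide $ab$ and each vertex $v\neq a,b$. These are at most $n^2/2+2mn/k\leq2mn$ polynomials in $2n$ variables, and none vanishes on our drawing. By Lemma~\ref{lem:Signs} there are at most $(10\e m)^{2n}$ outcomes.

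The signs determine the addresses, and hence the bundle of each listed block. They also determine which guides pass above or below each vertex. Name a bundle by its colour and prefix, a remainder block by its bundle, and a full block by its place in the list. We now know the names of $\up(v,\beta)$ and $\down(v,\beta)$ for all $v$ and $\beta$.

\smallskip
\emph{Step 3: the vertices of the blocks.} For each block $B$, in a bundle $\beta$, and each $v\in V(B)$ that is not an end of a guide of $B$, take a triple $(v,\beta,\up)$ or $(v,\beta,\down)$ that names $B$. Lemma~\ref{lem:Locate} provides one. Record the set of these triples; together with the guides, it determines every $V(B)$. The set has at most $2m$ elements. It is drawn from $2ktn$ candidates, because the prefix of $\beta$ is one of the $k$ proper prefixes of the address of $v$. So there are at most $(\e ktn/m)^{2m}$ outcomes.

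\smallskip
\emph{Step 4: the edges.} Every edge is a pair of vertices inside some $V(B)$, and the number of such pairs is at most $\sum_B\binom{2|B|}{2}\leq\sum_B2k|B|=2km$. Record which $m$ of them are edges. There are at most $(2\e k)^m$ outcomes.

\smallskip
The four steps determine the graph, so the number of graphs is at most
$$32^m\,(10\e m)^{2n}\left(\frac{\e ktn}{m}\right)^{2m}(2\e k)^m.$$
Since $\e m/n\leq\e^{m/n}$ and $n\leq m$, we have $(10\e m)^{2n}\leq n^{2n}(10\e)^{2m}$. As $k\leq2\log n$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Write $n=n'+r$, where $n'=(\Delta+1)h$ for an integer $h$ and $\Delta+1\leq r\leq2\Delta+1$. Since $n\geq5\Delta$, we have $n'\geq n/2$ and $h\geq n/(4\Delta)$. Let $t$ be the largest geometric thickness of a $\Delta$-regular graph on $n'$ vertices, and let $m=\Delta n'/2$. Lemmas~\ref{lem:Regular} and~\ref{lem:Count} give
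$$\left(\frac{n}{4\e\Delta}\right)^m\leq n^{2n'}\left(\frac{4Ct^2\log^3n}{\Delta^2}\right)^m.$$
Taking $m$-th roots and using $2n'/m=4/\Delta$, we obtain
$$t^2\geq\frac{\Delta\,n^{1-4/\Delta}}{16\e C\log^3n}.$$
To reach exactly $n$ vertices, take a graph attaining $t$ and add a disjoint $\Delta$-regular graph on $r$ vertices; this cannot lower the geometric thickness. The added graph exists because $r>\Delta$ and $\Delta r$ is even: place $r$ vertices evenly on a circle, and join each to the $\lfloor\Delta/2\rfloor$ nearest on either side and, if $\Delta$ is odd, to the opposite vertex.
\end{proof}

The factor $n^{2n}$ in Lemma~\ref{lem:Count} cannot be replaced by $n^{\alpha n}$ with $\alpha<2$. Indeed, when $5$ divides $n$, Lemma~\ref{lem:Regular} gives at least $(n/(5\e))^{2n}$ graphs that are $4$-regular, and all have geometric thickness at most two \cite{DEK}. We do not know whether the exponent $1/2-2/\Delta$ in Theorem~\ref{thm:Main} is optimal for any fixed $\Delta\geq5$.

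\begin{thebibliography}{99}

\bibitem{ACNS} M.~Ajtai, V.~Chv\'atal, M.~M.~Newborn and E.~Szemer\'edi. Crossing-free subgraphs. \emph{North-Holland Math.\ Stud.}, 60:9--12, 1982.

\bibitem{Alon} N.~Alon. The number of polytopes, configurations and real matroids. \emph{Mathematika}, 33:62--71, 1986.

\bibitem{AL} A.~Amit and N.~Linial. Random graph coverings I: General theory and graph connectivity. \emph{Combinatorica}, 22:1--18, 2002.

\bibitem{BMW} J.~Bar\'at, J.~Matou\v{s}ek and D.~R.~Wood. Bounded-degree graphs have arbitrarily large geometric thickness. \emph{Electron.\ J.\ Combin.}, 13(1):R3, 2006. arXiv:math/0509150.

\bibitem{BC} E.~A.~Bender and E.~R.~Canfield. The asymptotic number of labeled graphs with given degree sequences. \emph{J.\ Combin.\ Theory Ser.\ A}, 24:296--307, 1978.

\bibitem{BCKO} M.~de~Berg, O.~Cheong, M.~van~Kreveld and M.~Overmars. \emph{Computational Geometry: Algorithms and Applications}. Springer, 3rd edition, 2008.

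\bibitem{CS} K.~L.~Clarkson and P.~W.~Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput.\ Geom.}, 4:387--421, 1989.

\bibitem{DEK} C.~A.~Duncan, D.~Eppstein and S.~G.~Kobourov. The geometric thickness of low degree graphs. In \emph{Proc.\ 20th ACM Symp.\ on Computational Geometry}, pages 340--346, 2004.

\bibitem{Eppstein} D.~Eppstein. Separating thickness from geometric thickness. In \emph{Towards a Theory of Geometric Graphs}, vol.\ 342 of \emph{Contemp.\ Math.}, AMS, 2004.

\bibitem{HJ} B.~Hanzon and D.~Jibetean. Global minimization of a multivariate polynomial using matrix methods. \emph{J.\ Global Optim.}, 27:1--23, 2003.

\bibitem{Malitz} S.~M.~Malitz. Graphs with $E$ edges have pagenumber $O(\sqrt{E})$. \emph{J.\ Algorithms}, 17(1):71--84, 1994.

\bibitem{McKay} B.~D.~McKay. Asymptotics for symmetric $0$-$1$ matrices with prescribed row sums. \emph{Ars Combin.}, 19A:15--25, 1985.

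\bibitem{PP} J.~Pach and D.~P\'alv\"olgyi. Bounded-degree graphs can have arbitrarily large slope numbers. \emph{Electron.\ J.\ Combin.}, 13(1):N1, 2006.

\bibitem{PR} R.~Pollack and M.-F.~Roy. On the number of cells defined by a set of polynomials. \emph{C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ I Math.}, 316:573--577, 1993.

\bibitem{SS} F.~Santos and R.~Seidel. A better upper bound on the number of triangulations of a planar point set. \emph{J.\ Combin.\ Theory Ser.\ A}, 102:186--193, 2003.

\bibitem{SW} M.~Sharir and E.~Welzl. On the number of crossing-free matchings, cycles, and partitions. \emph{SIAM J.\ Comput.}, 36:695--720, 2006.

\bibitem{Warren} H.~E.~Warren. Lower bounds for approximation by nonlinear manifolds. \emph{Trans.\ Amer.\ Math.\ Soc.}, 133:167--178, 1968.

\end{thebibliography}

\end{document}
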